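\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cone}{Cone}

\title{Fibre Bundles over Simply Connected Manifolds\\ and the Novikov Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study the question, raised by Kastenholz and Reinhold, of whether every closed manifold that fibres over a simply connected sphere is rationally inessential, and we prove that it is equivalent to the Novikov conjecture. The equivalence holds for each fixed closed simply connected base of positive dimension, including the $2$-sphere. We also show, unconditionally, that the corresponding statement for fibrations with closed manifold fibres is false. We give applications to affine and symplectic manifolds.

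\tableofcontents

\section{Introduction}

A closed oriented manifold is rationally essential if its fundamental class has non-zero image in the rational homology of its fundamental group. Examples include aspherical manifolds, manifolds that map to them with non-zero degree, and manifolds of positive simplicial volume. The property depends only on the homotopy type, and its definition involves no characteristic classes.

Higher signatures are the numbers obtained by multiplying the Hirzebruch class of a manifold by a cohomology class of its fundamental group and evaluating on the fundamental class. The Novikov conjecture predicts that they are oriented homotopy invariants. It is known for large classes of groups, for instance for all linear groups \cite{GHW}.

\bigskip

In this paper we show that the Novikov conjecture is a statement about essential manifolds. Fix any closed simply connected manifold $B$ of positive dimension. Our main result (Theorem \ref{main}) is that
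\begin{quote}
\emph{the Novikov conjecture holds for all groups if and only if no rationally essential closed manifold is the total space of a smooth fibre bundle over $B$.}
\end{quote}
We do not decide the Novikov conjecture itself.

The problem comes from the work of Kastenholz and Reinhold \cite{KR}. They show that rationally essential bundles over the circle are abundant, and they ask whether every manifold that fibres over a simply connected sphere is rationally inessential \cite[Question 1.3]{KR}. They prove inessentiality under three assumptions: the base is $2$-connected, it has a self-map of degree other than $0,\pm1$, and the fundamental group of the fibre satisfies the Novikov conjecture. Their result leaves open the base $S^2$, even for groups that satisfy the conjecture. It also leaves open whether the conjecture is needed at all.

For the ordinary signature, Chern, Hirzebruch and Serre \cite{CHS} proved multiplicativity in bundles over a simply connected base. L\"uck and Ranicki \cite{LR} studied surgery obstructions of bundles by means of a transfer map in $L$-theory. Our first step is a closely related formula: every homotopy invariant higher signature is multiplicative over a simply connected base (Theorem \ref{multiplicative}). We give a short direct proof. It removes the first two assumptions of Kastenholz and Reinhold.

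Most of the work goes into the converse. We construct a fibration over a sphere, with a closed manifold as fibre, whose total space maps to a torus with non-zero degree (Theorem \ref{fibration}). This cannot be a smooth bundle, and the construction comes with a surgery obstruction that accounts for the difference. A counterexample to the Novikov conjecture would give an essential manifold $Z$ such that multiplication by $Z$ kills every surgery obstruction (Proposition \ref{annihilator}). After multiplying by $Z$ and by a torus we obtain a smooth bundle with essential total space (Theorem \ref{converse}).

The construction of the fibration follows the method of Kreck's modified surgery \cite{Kr}, applied to fibres that we build by surgery in and above the middle dimension. The last step is a version of the classical device of turning a concordance into an isotopy by taking a product with a circle, see \cite{BLR}. We prove what we need from both methods.

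\bigskip

The paper is arranged as follows. Sections \ref{signatures} and \ref{surgery} collect the known results on higher signatures and on surgery that we use, with references in place of proofs. In section \ref{vanishing} we prove multiplicativity and deduce inessentiality.

In section \ref{fibres} we construct the fibres, and in section \ref{fibrations} the essential fibrations. In section \ref{bundles} we pass to smooth bundles and prove the main theorem. Section \ref{examples} contains some unconditional consequences.

\section{Higher signatures}\label{signatures}

We fix our conventions and recall the Novikov conjecture and the symmetric signature. For the latter see \cite{Ra}.

\subsection{Conventions}

Manifolds are smooth, compact and oriented, and simply connected spaces are connected. A \emph{bundle} is a smooth fibre bundle of closed connected manifolds. We write $K_\pi$ for an aspherical complex with fundamental group $\pi$, and $T^n$ for the $n$-torus.

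A closed connected $n$-manifold $E$ is \emph{rationally essential} if $[E]$ has non-zero image in $H_n(K_{\pi_1E};\Q)$. Every map from $E$ to an aspherical complex factors up to homotopy through $K_{\pi_1E}$. It is therefore equivalent to ask that $u_*[E]\neq0$ in $H_n(K_\pi;\Q)$ for some group $\pi$ and some map $u:E\to K_\pi$.

\subsection{The Novikov conjecture}

Let $\cL(M)$ be the total Hirzebruch class of a closed manifold $M$. For $u:M\to K_\pi$ and $\alpha\in H^*(K_\pi;\Q)$ put
$$\sign_\alpha(M,u)=\langle \cL(M)\cup u^*\alpha,[M]\rangle .$$
This depends only on the class of $(M,u)$ in the oriented bordism group $\Omega_*(K_\pi)$. We omit $u$ when it is understood.

We call $\alpha$ \emph{homotopy invariant} if $\sign_\alpha(M',uh)=\sign_\alpha(M,u)$ for all $(M,u)$ and all orientation preserving homotopy equivalences $h:M'\to M$. The \emph{Novikov conjecture for $\pi$} says that every $\alpha$ is homotopy invariant. If it fails for some group then it fails for the fundamental group of a closed manifold, and hence for a finitely presented group.

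\subsection{The symmetric signature}\label{symmetric}

Let $L^h_*$ denote Wall's obstruction groups for surgery to a homotopy equivalence, and $L^*$ the symmetric $L$-groups. The symmetric signature of Mishchenko and Ranicki is a homomorphism $\sigma^*:\Omega_n(K_\pi)\to L^n(\Z[\pi])$ with the following properties \cite{Ra}.
\begin{itemize}
\item[(L1)] It is invariant under orientation preserving homotopy equivalences over $K_\pi$, and it takes products of manifolds to tensor products.
\item[(L2)] Put $\tau=\sigma^*(\mathbb{CP}^2)\in L^4(\Z)$. A closed $4i$-manifold $N$, mapped to a point, has $\sigma^*(N)=\sign(N)\tau^i$. Multiplication by $\tau$ is the periodicity isomorphism $L^h_n\cong L^h_{n+4}$.
\item[(L3)] Let $f$ be a degree one normal map that is a homotopy equivalence on the boundary, with surgery obstruction $\theta$. For a closed manifold $Z$, the surgery obstruction of $f\times\mathrm{id}_Z$ is $\theta\otimes\sigma^*(Z)$.
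\end{itemize}

\section{Framed surgery}\label{surgery}

A manifold is \emph{framed} if its stable tangent bundle is trivialised. Our main reference for this section is \cite{Wa}.

\subsection{Surgery up to the middle dimension}

Let $W$ be a connected framed manifold of dimension $w$, and put $\Lambda=\Z[\pi_1W]$.
\begin{itemize}
\item[(S1)] For $2\leq j\leq w-2$, a class $a\in\pi_j(W)$ determines a regular homotopy class of immersions $S^j\times D^{w-j}\to W$ compatible with the framing, and sums correspond to connected sums. If this class contains an embedding then we can do surgery on $a$, and the trace is framed. A map $W\to P$ that kills $a$ extends over the trace \cite[Theorem 1.1]{Wa}.

\item[(S2)] If $w=2q$ then any map from $W$ to a finite connected complex can be made $q$-connected by framed surgeries in the interior. Here $W$ need not be connected to begin with \cite[Theorem 1.2]{Wa}.

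\item[(S3)] If $w=2q\geq6$ then $\pi_q(W)$ carries the intersection form $\lambda$, with values in $\Lambda$, and the self-intersection function $\mu$, with values in $\Lambda/\{x-(-1)^q\bar x\}$. They satisfy
$$\lambda(a,a)=\mu(a)+(-1)^q\overline{\mu(a)},\qquad \mu(a+b)=\mu(a)+\mu(b)+\lambda(a,b).$$
Finitely many classes on which $\lambda$ and $\mu$ vanish are represented by disjoint embeddings as in (S1) \cite[Chapter 5]{Wa}.

\item[(S4)] Suppose that $w=2q-1\geq5$. Let $(G,\lambda,\mu)$ be a simple non-singular $(-1)^q$-quadratic form on a based free $\Lambda$-module. Then there is a cobordism $W'$ from $W$ to a manifold $V$, obtained by attaching $q$-handles, and a degree one normal map $W'\to W\times[0,1]$ with kernel form $(G,\lambda,\mu)$. The map is the identity on $W$ and over $\partial W$, and it restricts to a homotopy equivalence $V\to W$. The basis of $G$ maps to a basis of $H_q(W',W;\Lambda)$ \cite[Theorem 5.8]{Wa}.
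\end{itemize}

\subsection{Surgery above the middle dimension}

We use the embedding theorem of Hatcher and Quinn \cite[\S2]{HQ} in the following form.
\begin{itemize}
\item[(S5)] Let $f:S\to F$ be an immersion of a closed $j$-manifold in an $m$-manifold, where $2m>3j+3$. Let $E_f$ be the space of triples $(x,\omega,y)$, where $x,y\in S$ and $\omega$ is a path from $f(x)$ to $f(y)$, with the involution that reverses triples. The double points of $f$ define a class in a twisted framed bordism group, of degree $2j-m$, of the homotopy orbit space of $E_f$. If this class vanishes then $f$ is regularly homotopic to an embedding.
\end{itemize}
When $S$ and $F$ are framed, the twisting bundle is pulled back from $\R\mathbb P^\infty$ and depends only on $m-j$.

\subsection{$h$-cobordisms}\label{hcob}

A cobordism between manifolds with boundary is always a product over the boundary. We collapse this product and smooth corners without comment.

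In dimensions at least six, an $h$-cobordism with zero Whitehead torsion is a product, by a diffeomorphism that is the identity on one end. The torsion vanishes if the fundamental group is free abelian \cite{BHS}. It also vanishes for the product of any $h$-cobordism with a circle \cite{KS}.

\section{Bundles over simply connected manifolds}\label{vanishing}

In this section $B$ is a closed simply connected manifold of dimension $b>0$. We first realise the homology classes of $B$ by changes of Hirzebruch class, and then apply this to bundles over $B$.

\subsection{Varying the Hirzebruch class}

The following is a standard application of Browder--Novikov theory \cite{Br}. We include the argument.

\begin{Proposition}\label{vary}
Let $z\in H_j(B;\Q)$ with $j>0$. There are an integer $r\geq5$, a rational number $c\neq0$ and an orientation preserving homotopy equivalence $h:N'\to B\times S^r$ of closed manifolds such that
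$$(\pr_B\circ h)_*\big(\cL(N')\cap[N']\big)=cz .$$
\end{Proposition}

\begin{proof}
Choose $r\geq5$ with $b+r\equiv j \pmod 4$, and put $N=B\times S^r$. We identify $\tilde H^*(B_+\wedge S^r;\Q)$ with an ideal of $H^*(N;\Q)$. The Poincar\'e dual $x$ of $z\times[\mathrm{pt}]$ lies in this ideal. Its degree is divisible by four and is smaller than $b+r$.

The normal invariants of $B\times D^r$ relative to the boundary form the abelian group $\mathcal N=[B_+\wedge S^r,G/O]$, and the surgery obstruction is a homomorphism $\mathcal N\to L^h_{b+r}(\Z)$. An element of $\mathcal N$ gives a degree one normal map $h:N'\to N$ and a stable bundle $\xi$ over $B_+\wedge S^r$, with
$$h_*\big(\cL(N')\cap[N']\big)=\big(\cL(B)\cL(\xi)\big)\cap[N].$$

Cup products vanish on a suspension, so $\cL(\xi)-1$ depends additively on the element of $\mathcal N$. The map $G/O\to BO$ is a rational equivalence, and the coefficient of $p_i$ in $\cL_i$ is non-zero. We therefore get an isomorphism $\mathcal N\otimes\Q\cong\tilde H^{4*}(B_+\wedge S^r;\Q)$. Choose an element with $\cL(\xi)-1=c\,\cL(B)^{-1}x$ for some $c\neq0$. Then
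$$h_*\big(\cL(N')\cap[N']\big)=\cL(B)\cap[N]+c\,z\times[\mathrm{pt}].$$
Since $j>0$, the signatures of $N'$ and $N$ agree. The surgery obstruction thus has order at most two, and after doubling the element we can take $h$ to be a homotopy equivalence. Finally, $\pr_B$ maps $\cL(B)\cap[N]$ to zero.
\end{proof}

\subsection{Multiplicativity}

\begin{Theorem}\label{multiplicative}
Let $p:E\to B$ be a bundle with fibre $F$, let $u:E\to K_\pi$ be a map, and let $\alpha\in H^*(K_\pi;\Q)$ be homotopy invariant. Then
$$\sign_\alpha(E)=\sign(B)\,\sign_\alpha(F).$$
\end{Theorem}

\begin{proof}
Let $T_vE$ be the vertical tangent bundle, and define
$$\kappa=p_!\big(\cL(T_vE)\cup u^*\alpha\big)\in H^*(B;\Q)$$
by integration along the fibres. For a closed manifold $N$ and a smooth map $g:N\to B$, the tangent bundle of $g^*E$ is the sum of the pullbacks of $TN$ and $T_vE$. Hence
\begin{equation}\label{kappa}
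\sign_\alpha(g^*E)=\big\langle\kappa,\,g_*(\cL(N)\cap[N])\big\rangle .
\end{equation}

Let $z\in H_j(B;\Q)$ with $j>0$, and let $h$ be a smooth map as in Proposition \ref{vary}. It is covered by an orientation preserving homotopy equivalence
$$(\pr_B\circ h)^*E\to E\times S^r$$
over $K_\pi$. By \eqref{kappa}, the higher signatures of these two manifolds are $c\langle\kappa,z\rangle$ and $0$. So $\langle\kappa,z\rangle=0$.

It follows that $\kappa$ is equal to its component of degree zero, which is $\sign_\alpha(F)$. Now apply \eqref{kappa} to $g=\mathrm{id}_B$.
\end{proof}

\begin{Corollary}\label{inessential}
In the situation of Theorem \ref{multiplicative}, if $\alpha$ has degree $\dim E$ then $\langle u^*\alpha,[E]\rangle=0$. In particular, if $\pi$ satisfies the Novikov conjecture then $u_*[E]=0$ in $H_*(K_\pi;\Q)$.
\end{Corollary}

\begin{proof}
For such a class we have $\sign_\alpha(E)=\langle u^*\alpha,[E]\rangle$, while $\sign_\alpha(F)=0$ because $\dim F<\dim E$.
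\end{proof}

\section{Rational sections over a torus}\label{fibres}

Throughout sections \ref{fibres} and \ref{fibrations} we fix an even integer $d\geq2$ and put
$$k=2d,\qquad m=2k,\qquad q=\tfrac{5d}{2},$$
so that $2q=m+d$. We write $X=T^{2q}$, with its standard cell structure, and
$$A=\pi_1X=\Z^{2q},\qquad \Lambda=\Z[A].$$
We will construct a closed $m$-manifold that rationally receives the $q$-skeleton of $X$, although $q$ is greater than half of its dimension.

\subsection{Rational sections}

Let $Y$ be a connected complex whose fundamental group is identified with $A$. We write $Y\to Y_\Q$ for the fibrewise rationalisation of the classifying map $Y\to X$ \cite[Chapter I, \S8]{BK}. It is natural in $Y$, it induces isomorphisms on $\pi_1$ and on rational homology, and $\pi_i(Y_\Q)=\pi_i(Y)\otimes\Q$ for $i\geq2$.

\begin{Definition}
For $j\geq2$, a \emph{rational $j$-section} of $Y$ is a map $X^{(j)}\to Y_\Q$ from the $j$-skeleton of $X$ that induces the identity of $A$.
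\end{Definition}

The property of the torus that we need is that
\begin{equation}\label{duality}
H^l(X;\Q[A])\cong H_{2q-l}(\R^{2q};\Q)=0\qquad\text{for } l<2q .
\end{equation}
It allows us to push a section from the trace of a surgery into the resulting manifold.

\begin{Proposition}\label{compress}
Let $k\leq j<q$. Let $F$ be a closed framed $m$-manifold with fundamental group $A$, whose universal cover is $(m-j-1)$-connected. Let $C$ be the trace of framed surgeries on finitely many disjoint $j$-spheres in $F$, and let $F'$ be the result. Then $\pi_1F'=A$, and the universal cover of $F'$ is $(m-j-2)$-connected. If $C$ has a rational $(j+1)$-section then so does $F'$.
\end{Proposition}

\begin{proof}
Put $l=m-j$. Then $\frac{3d}2+1\leq l\leq j$, and in particular $l\geq4$. Up to homotopy, $C$ is obtained from $F$ by attaching $(j+1)$-cells, and from $F'$ by attaching $l$-cells. So $\pi_1F'=\pi_1C=A$, the universal cover $\tilde C$ is $(l-1)$-connected, and $\tilde F'$ is $(l-2)$-connected.

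By the Blakers--Massey theorem,
$$\pi_i(C,F')\cong\pi_i(\tilde C/\tilde F')\qquad\text{for } i\leq 2l-3 .$$
The quotient $\tilde C/\tilde F'$ is a wedge of $l$-spheres that are permuted freely by $A$, with finitely many orbits. Moreover
$$j+1\leq \tfrac{5d}{2}\leq 3d-1\leq 2l-3 .$$
Hence, for $i\leq j+1$, the group $\pi_i(C_\Q,F'_\Q)$ is zero if $i\neq l$, and is a finitely generated free $\Q[A]$-module if $i=l$.

The only obstruction to deforming a rational $(j+1)$-section of $C$ into $F'_\Q$ therefore lies in a sum of copies of $H^l(X^{(j+1)};\Q[A])$. Since $l\leq j$, this group is $H^l(X;\Q[A])$, which vanishes by \eqref{duality}.
\end{proof}

\subsection{The middle dimension}

\begin{Proposition}\label{middle}
There is a closed framed $m$-manifold with fundamental group $A$ that has a rational $(k+1)$-section and whose universal cover is $(k-2)$-connected.
\end{Proposition}

\begin{proof}
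By (S2) there is a closed framed $2k$-manifold with a $k$-connected map to $X$. Let $N$ be the union of its handles of index at most $k$, and put
$$F=\partial\big(N\times[-1,1]\big).$$
The maps $N\to X$ and $F\to N\times[-1,1]$ are $k$-connected. So $F$ is a closed framed manifold with $\pi_1F=A$ and with $(k-1)$-connected universal cover. The module $\pi_k(F)=H_k(F;\Lambda)$ is finitely generated, because $\Lambda$ is Noetherian.

Reflection of $[-1,1]$ defines an involution $\iota$ of $F$. It reverses the orientation, fixes a base point in $\partial N\times\{0\}$, and induces the identity of $A$. Therefore $\lambda(\iota_*a,\iota_*b)=-\lambda(a,b)$. The elements of the submodule
$$J=(1+\iota_*)\,\pi_k(F)$$
are fixed by $\iota_*$, so $\lambda$ vanishes on $J$. Since $k$ is even, $\lambda(a,a)=\mu(a)+\overline{\mu(a)}$. The map $x\mapsto x+\bar x$ is injective on $\Lambda/\{x-\bar x\}$, so $\mu$ vanishes on $J$ as well.

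By (S3) we can do surgery on a finite set of generators of $J$. The trace $C$ has $\pi_k(C)=\pi_k(F)/J$.

Choose a map $s:X^{(k)}\to F$ that induces the identity of $A$. The primary obstruction to extending it is a class
$$o\in H^{k+1}(X;\pi_k(F)),$$
which does not depend on $s$. Comparing $s$ with $\iota\circ s$ gives $\iota_*o=o$. Hence $2o=(1+\iota_*)o$ maps to zero in $H^{k+1}(X;\pi_k(C))$. So $C$ has a rational $(k+1)$-section, and we conclude by Proposition \ref{compress} with $j=k$.
\end{proof}

\subsection{Above the middle dimension}

If $d=2$ then $q=k+1$, and the next proposition is not needed.

\begin{Proposition}\label{embed}
Let $k<j<q$. Let $F$ be a closed framed $m$-manifold with fundamental group $A$, whose universal cover is $(m-j-1)$-connected. For any $a_1,\dots,a_r\in\pi_j(F)$ there is an integer $n>0$ such that $na_1,\dots,na_r$ are represented by disjoint embeddings as in (S1).
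\end{Proposition}

\begin{proof}
We have $3j+3\leq\frac{15d}2<2m$, so (S5) applies to immersions $f$ of a disjoint union of $r$ based $j$-spheres. Put $e=2j-m$. Then $0<e\leq d-2$.

The space $E_f$ fibres over a disjoint union of copies of $S^j\times S^j$, with fibre the loop space of $F$. Since $m-j-1\geq\frac{3d}2\geq e+1$, its components are $e$-connected. They are indexed by $\{1,\dots,r\}^2\times A$, and in degree $e$ we may replace $E_f$ by this set.

The obstruction group is then independent of $f$. It is a direct sum of copies of the stable stem $\pi^s_e$ and of twisted framed bordism groups of $\R\mathbb P^\infty$ in degree $e$. As $e>0$, it is a torsion group.

The obstruction for $a_1,\dots,a_r$ consists of the classes $\lambda(a_i,a_{i'})$, for $i<i'$, of the mutual intersections and the classes $\mu(a_i)$ of the self-intersections. We can form connected sums along tubes that miss all of the spheres. The double points of a connected sum are then those of the summands together with their mutual intersections. It follows that
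$$\lambda(na_i,na_{i'})=n^2\lambda(a_i,a_{i'}),\qquad
\mu(na_i)=n\,\mu(a_i)+\binom n2\,[\lambda(a_i,a_i)],$$
where the brackets denote the image in the self-intersection group. These all vanish if $n$ is twice a common multiple of the orders of the finitely many classes on the right.

A regular homotopy carries the normal framings along, so the resulting embeddings are as in (S1).
\end{proof}

\subsection{The fibre and its reference space}

\begin{Theorem}\label{fibre}
There exist:
\begin{itemize}
\item a closed connected framed $m$-manifold $F$ with fundamental group $A$,
\item a finite complex $P$ obtained from $F$ by attaching cells of dimension at least $q+1$,
\item a closed framed $2q$-manifold $M$ with a map $M\to P$,
\end{itemize}
such that the composition of $M\to P$ with the classifying map $P\to X$ has non-zero degree.
\end{Theorem}

\begin{proof}
For $k+1\leq j\leq q$ we construct a closed framed $m$-manifold $F_j$ with fundamental group $A$, with $(m-j-1)$-connected universal cover, and with a rational $j$-section. Proposition \ref{middle} provides $F_{k+1}$.

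Suppose that $F_j$ is given and that $j<q$. Composing its section with the attaching maps of the $(j+1)$-cells of $X$ gives finitely many elements of $\pi_j(F_j)\otimes\Q$. By Proposition \ref{embed} we can do surgery on non-zero multiples of these elements. The trace then has a rational $(j+1)$-section, and Proposition \ref{compress} gives $F_{j+1}$.

Put $F=F_q$. Attach cells of dimension at least $q+1$ to $F$ to obtain a complex $P'$ with $\pi_i(P')=0$ for all $i\geq q$. The rational $q$-section of $F$ extends to a map $X\to P'_\Q$. Its composition with the projection to $X$ induces the identity of $A$, so is homotopic to the identity. Therefore
$$H_{2q}(P';\Q)\to H_{2q}(X;\Q)$$
is surjective. Framed bordism agrees rationally with homology, so there is a closed framed manifold $M\to P'$ of non-zero degree over $X$. Take for $P$ a finite subcomplex of $P'$ that contains $F$ and the image of $M$.
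\end{proof}

\section{Essential fibrations}\label{fibrations}

We now use Theorem \ref{fibre} to construct an $h$-cobordism that carries a non-zero multiple of the fundamental class of $X$. We then read off an essential fibration from it.

\subsection{The class of a filling}

Write $S^{d-1}=D_-\cup D_+$ as the union of two closed hemispheres. Let $Y$ be a closed connected $n$-manifold that is a subcomplex of an aspherical complex $K$. Since $d\geq2$, there is an isomorphism
$$H_{n+d}(K;\Q)\cong H_{n+d}(K,Y;\Q).$$

\begin{Definition}
For an $(n+d)$-manifold $W$ with a map $(W,\partial W)\to(K,Y)$, we write $\delta(W)\in H_{n+d}(K;\Q)$ for the class corresponding to the image of $[W,\partial W]$.
\end{Definition}

The class $\delta(W)$ is unchanged by surgeries over $K$ in the interior of $W$. It is also unchanged if we glue to $W$, along part of its boundary, a cobordism that maps into $Y$.

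\subsection{An $h$-cobordism with non-zero class}

Let $F$, $P$ and $M$ be as in Theorem \ref{fibre}. By attaching further cells we embed $P$ in an aspherical complex $K_A\simeq X$. Put $W_\pm=F\times D_\pm$.

\begin{Proposition}\label{key}
There exist:
\begin{itemize}
\item a cobordism $W'$ from $W_+$ to a manifold $V$, with a degree one normal map $f:W'\to W_+\times[0,1]$ that is the identity on $W_+$ and over $\partial W_+$, and that restricts to a homotopy equivalence $h:V\to W_+$,
\item an $h$-cobordism $U$ from $W_-$ to $V$, with a map $U\to K_A$ that is equal to $\pr_F$ on $W_-$ and to $\pr_F\circ h$ on $V$,
\end{itemize}
such that $\delta(U)\neq0$.
\end{Proposition}

\begin{proof}
Map $(F\times D^d)\sqcup M$ to $P$, using the projection to $F$ on the first summand. By (S2), surgery in the interior gives a framed $2q$-manifold $W$ with a $q$-connected map $W\to P$. Its boundary is $W_-\cup W_+$, and $\delta(W)$ is the image of $[M]$, which is non-zero.

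We first extract a quadratic form from $W$. Identify $F$ with $F\times\{\ast\}$, where $\ast\in D_-\cap D_+$. The inclusions $F\to W_\pm$ are homotopy equivalences. Both $F\to P$ and $W\to P$ are $q$-connected, so the pair $(W,F)$ is $(q-1)$-connected. By Poincar\'e duality between $(W,W_-)$ and $(W,W_+)$, the homology and cohomology of $(W,F)$ with any coefficients vanish outside degree $q$. Hence
$$G=H_q(W,F;\Lambda)\cong\pi_q(W,F)$$
is finitely generated and stably free \cite[Lemma 2.3]{Wa}. After connected sums with copies of $S^q\times S^q$, it is free.

In the exact sequence
$$\pi_{q+1}(P,W)\to\pi_q(W,F)\to\pi_q(P,F)$$
the last group is zero. So there are classes $g_1,\dots,g_r$ in the kernel of $\pi_q(W)\to\pi_q(P)$ that map to a basis of $G$. They give bases of both $H_q(W,W_-;\Lambda)$ and $H_q(W,W_+;\Lambda)$. The intersection pairing between these two modules is non-singular, so the matrix $\lambda(g_i,g_j)$ is invertible. Thus $\lambda$ and $\mu$ define a non-singular quadratic form on the free module spanned by the $g_i$. It is simple, since the Whitehead group of $A$ is zero.

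Apply (S4) to $W_+$ and the negative of this form. We get $W'$, $V$, $f$ and $h$ as in the statement, and a basis $g_1',\dots,g_r'$ of the kernel of $f$ with
$$\lambda(g_i',g_j')=-\lambda(g_i,g_j),\qquad\mu(g_i')=-\mu(g_i).$$
The manifold $W'$ inherits a framing from $W_+$, and we map it to $F\subset P$ by $\pr_F\circ f$. Put
$$U_0=W\cup_{W_+}W' .$$
This is a framed cobordism from $W_-$ to $V$ with $\delta(U_0)=\delta(W)$. The homology $H_*(U_0,W_-;\Lambda)$ is concentrated in degree $q$, where the $g_i$ and $g_i'$ form a basis.

The classes $e_i=g_i+g_i'$ vanish in $\pi_q(P)$ and satisfy
$$\lambda(e_i,e_j)=0,\qquad\mu(e_i)=0,\qquad\lambda(e_i,g_j)=\lambda(g_i,g_j).$$
By (S3) we can do surgery on them over $P$. Let $U$ be the result, so that $\delta(U)=\delta(W)\neq0$.

We claim that $U$ is an $h$-cobordism. Since $q\geq3$, the fundamental groups of $U$, $W_-$ and $V$ are all identified with $A$. Let $U^\circ$ be the complement in $U_0$ of open tubular neighbourhoods of the surgery spheres. All homology below has coefficients in $\Lambda$.

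The homology of $(U_0,U^\circ)$ is $\Lambda^r$ in degrees $q$ and $2q$, and is zero otherwise. The map
$$H_q(U_0,W_-)\to H_q(U_0,U^\circ)$$
is given by intersection with the $e_i$. It is therefore surjective, and its kernel has the $e_i$ as a basis. By the exact sequence of the triple, $H_*(U^\circ,W_-)$ is free on parallel copies of the surgery spheres in degree $q$, and on the boundaries of their tubular neighbourhoods in degree $2q-1$.

The homology of $(U,U^\circ)$ is $\Lambda^r$ in degrees $q+1$ and $2q$, and is zero otherwise. The boundary map takes its basis to the basis just described. So $H_*(U,W_-)=0$, and by duality $H_*(U,V)=0$. This proves the claim.
\end{proof}

\subsection{Fibrations that dominate a torus}

\begin{Theorem}\label{fibration}
For every even $d\geq2$ there are a closed framed $4d$-manifold $F$, a fibration $E\to S^d$ with fibre homotopy equivalent to $F$, and a map $E\to T^{5d}$ that is non-zero on $H_{5d}(E;\Q)\cong\Q$.
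\end{Theorem}

\begin{proof}
The $h$-cobordism $U$ has free abelian fundamental group. By \ref{hcob} there is a diffeomorphism $F\times D^d\cong U$ that is the identity on $F\times D_-$. The map of Proposition \ref{key} becomes a map
$$H:(F\times D^d,F\times S^{d-1})\to(K_A,F).$$
Its restriction $\gamma:F\times S^{d-1}\to F$ is the projection on $F\times D_-$. As $S^{d-1}$ is connected, $\gamma$ is a family of homotopy equivalences of $F$.

The fibration over $S^d$ with clutching function $\gamma$ has total space
$$E\simeq F\cup_\gamma(F\times D^d).$$
The map $H$ and the inclusion of $F$ define a map $E\to K_A$. It sends a generator of the top homology to $\pm\delta(U)$, which is non-zero.
\end{proof}

\begin{Remark}
Free abelian groups satisfy the Novikov conjecture. So by Corollary \ref{inessential} these fibrations are not fibre homotopy equivalent to bundles. In particular, Corollary \ref{inessential} does not follow from the homotopy theory of fibrations and Poincar\'e duality alone.
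\end{Remark}

\section{Essential bundles}\label{bundles}

In this section we show that a failure of the Novikov conjecture would produce essential bundles. The first two subsections supply the ingredients.

\subsection{Essential manifolds that kill surgery obstructions}

\begin{Proposition}\label{annihilator}
Suppose that the Novikov conjecture fails for a finitely presented group $\pi$. Then there is a rationally essential closed connected manifold $Z$ with fundamental group $\pi\times\Z^4$, such that $\theta\otimes\sigma^*(Z)=0$ for every group $\Gamma$ and every $\theta\in L^h_*(\Z[\Gamma])$.
\end{Proposition}

\begin{proof}
Choose closed $n$-manifolds $M_1,M_2$ over $K_\pi$ that are oriented homotopy equivalent over $K_\pi$ and that differ in some higher signature.

Choose closed manifolds $Z_a\to K_\pi$ whose fundamental classes form a basis of $H_*(K_\pi;\Q)$. They form a basis of $\Omega_*(K_\pi)\otimes\Q$ over $\Omega_*(\mathrm{pt})\otimes\Q$ \cite{CF}. So for some integer $c\neq0$ we have a finite sum
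$$c\big([M_1]-[M_2]\big)=\sum_a[Z_a\times N_a]\qquad\text{in }\Omega_n(K_\pi),$$
where $N_a$ has dimension $4i_a$. Put $c_a=\sign(N_a)$. Since $\sign_\alpha(Z_a\times N_a)=c_a\sign_\alpha(Z_a)$, not all of the $c_a$ are zero.

Let $i$ be the least value of $i_a$ for which $c_a\neq0$, and let $Z_0$ represent the class
$$\sum_{c_a\neq0}c_a\,\big[Z_a\times(\mathbb{CP}^2)^{i_a-i}\big]\in\Omega_{n-4i}(K_\pi).$$
The image of its fundamental class in $H_{n-4i}(K_\pi;\Q)$ is $\sum_{i_a=i}c_a[Z_a]$, which is non-zero. By (L1) and (L2),
$$\sigma^*(Z_0)\otimes\tau^i=\sum_ac_a\,\sigma^*(Z_a)\otimes\tau^{i_a}=c\big(\sigma^*(M_1)-\sigma^*(M_2)\big)=0 .$$
Multiplication by $\tau$ is an isomorphism on $L^h_*$, so $\theta\otimes\sigma^*(Z_0)=0$ for all $\theta$.

The manifold $Z_0\times T^4$ over $K_\pi\times T^4$ has the same two properties, and both depend only on its bordism class. Its dimension is at least four, and $\pi\times\Z^4$ is finitely presented. Surgeries on $0$-spheres and circles therefore turn it into a connected manifold $Z$ with this fundamental group.
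\end{proof}

\subsection{From a diffeomorphism to a bundle}

A diffeomorphism of $Y\times S^{d-1}$ need not preserve the projection to $S^{d-1}$, so it need not define a bundle over $S^d$. We obtain a bundle by translating it around a torus.

\begin{Proposition}\label{translate}
Let $d\geq2$, and let $Y$ be a closed connected manifold that is a subcomplex of an aspherical complex $K$. Let $\phi$ be a diffeomorphism of $Y\times S^{d-1}$ that is the identity on $Y\times D_-$. Suppose that $\pr_Y\circ\phi$ extends to a map $H:Y\times D^d\to K$ whose class $\delta=\delta(Y\times D^d)$ is non-zero. Then there are a bundle $E\to S^d$ with fibre $Y\times T^{d-1}$ and a map $E\to K\times T^{d-1}$ that sends $[E]$ to $\pm\delta\times[T^{d-1}]\neq0$.
\end{Proposition}

\begin{proof}
Write $T=T^{d-1}$ additively, and embed $D_+$ in $T$. The diffeomorphism $\phi$ preserves $Y\times D_+$ and agrees with the identity to infinite order along its boundary. Extending by the identity gives a diffeomorphism $\psi$ of $Y'=Y\times T$.

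Put $\gamma=\pr_Y\circ\psi$. The other component $\pr_T\circ\psi$ is homotopic to $\pr_T$, by a straight line homotopy in $D_+$.

Choose a map $T\to S^{d-1}$ that is the identity on $D_+$ and sends the complement of $D_+$ into $D_-$. It has degree $\pm1$. Composing its cone with $H$ gives a map
$$H_T:(Y\times\Cone T,\,Y\times T)\to(K,Y).$$
This map extends $\gamma$ and sends a generator of the top relative homology to $\pm\delta$.

For $s\in T$ let $R_s(y,t)=(y,t+s)$. The orientation preserving diffeomorphisms
$$R_s\circ\psi\circ R_{-s},\qquad s\in T,$$
form the clutching function of a fibre bundle $\mathcal E$ over the unreduced suspension $\Sigma T$, with fibre $Y'$. As a map $Y'\times T\to Y'$, this clutching function is homotopic to
$$\Psi(y,t,s)=\big(\gamma(y,t-s),\,t\big).$$
Therefore $\mathcal E\simeq Y'\cup_\Psi(Y'\times\Cone T)$.

Write the points of $\Cone T$ as $[s,\rho]$, where $\rho$ is the cone coordinate. The map
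\begin{align*}
Y'\times\Cone T&\to K\times T\\
\big(y,t,[s,\rho]\big)&\mapsto\big(H_T(y,[t-s,\rho]),\,t\big)
\end{align*}
extends $\Psi$, so it defines a map $\mathcal E\to K\times T$. It is the composition of $H_T\times\mathrm{id}_T$ with a homeomorphism of pairs. Hence it sends a generator of
$$H_{\dim Y'+d}(\mathcal E;\Z)\cong H_{\dim Y'+d}(Y'\times\Cone T,\,Y'\times T;\Z)\cong\Z$$
to $\pm\delta\times[T]$.

The space $\Sigma T$ is homotopy equivalent to a wedge of spheres. So there is a map $g:S^d\to\Sigma T$ that is an isomorphism on $H_d$. The pullback $E=g^*\mathcal E$ has the diffeomorphism group of $Y'$ as its structure group, so it can be taken to be smooth. By the Serre spectral sequence, $E\to\mathcal E$ is an isomorphism on top homology.
\end{proof}

\subsection{The equivalence}

\begin{Theorem}\label{converse}
Suppose that the Novikov conjecture fails for a finitely presented group $\pi$. Let $B$ be a closed simply connected manifold of positive dimension. Then there are a bundle $E\to B$, an integer $r$ and a map $u:E\to K_\pi\times T^r$ such that $u_*[E]\neq0$ in rational homology.
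\end{Theorem}

\begin{proof}
Put $b=\dim B$, so that $b\geq2$, and let $d$ be whichever of $b$ and $b+1$ is even. Take $F$, $V$, $f$, $h$ and $U$ from Proposition \ref{key}, and $Z$ from Proposition \ref{annihilator}. Embed $Z$ in an aspherical complex $K_Z\simeq K_\pi\times T^4$ by its classifying map.

By (L3), the normal map $f\times\mathrm{id}_Z$ has zero surgery obstruction in $L^h_*(\Z[A\times\pi_1Z])$. It is therefore normally bordant, relative to the boundary, to a homotopy equivalence
$$C\to W_+\times[0,1]\times Z .$$
The manifold $C$ is an $h$-cobordism between $W_+\times Z$ and $V\times Z$. It maps to $F\times Z$, by the projection on the first end and by $(\pr_F\circ h)\times\mathrm{id}_Z$ on the second.

Glue $C$ to $U\times Z$ along $V\times Z$, and take the product with a circle. Put
$$Y=F\times Z\times S^1,\qquad K=K_A\times K_Z\times S^1 .$$
The result is an $h$-cobordism $Q$ from $Y\times D_-$ to $Y\times D_+$. It has a map to $K$ that is equal to $\pr_Y$ on all of $\partial Q=Y\times S^{d-1}$. Since $C\times S^1$ maps into $Y$,
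$$\delta(Q)=\pm\,\delta(U)\times[Z]\times[S^1]\neq0 .$$

By \ref{hcob}, $Q$ has zero torsion. So there is a diffeomorphism $Y\times D^d\to Q$ that is the identity on $Y\times D_-$. Let $\phi$ be its restriction to the boundary, and let $H$ be its composition with $Q\to K$. These satisfy the hypotheses of Proposition \ref{translate}. We obtain a bundle $E_0\to S^d$ whose fundamental class has non-zero image in the rational homology of
$$K\times T^{d-1}\simeq K_\pi\times T^{6d+4}.$$

Finally, let $E$ be the pullback of $E_0$ along a smooth map $B\times T^{d-b}\to S^d$ of degree one. Then $E$ is a bundle over $B$, and $E\to E_0$ has degree one.
\end{proof}

\begin{Theorem}\label{main}
Let $B$ be a closed simply connected manifold of positive dimension. The following are equivalent:
\begin{enumerate}
\item The Novikov conjecture holds for all groups.
\item The total space of every bundle over every closed simply connected manifold of positive dimension is rationally inessential.
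\item The total space of every bundle over $B$ is rationally inessential.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first statement implies the second by Corollary \ref{inessential}, and the second contains the third. The third implies the first by Theorem \ref{converse}.
\end{proof}

Taking $B$ to be a sphere, we see that the question of Kastenholz and Reinhold has a positive answer if and only if the Novikov conjecture is true. In particular, to remove the Novikov hypothesis from their theorem, even for a single base, would be to prove the conjecture for all groups.

\section{Examples and applications}\label{examples}

Corollary \ref{inessential} only asks for the homotopy invariance of one class, which may live on any group. This gives several unconditional statements. In each of them $B$ is a closed simply connected manifold of positive dimension.

\subsection{Linear groups}

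Countable subgroups of $GL_n(\R)$ satisfy the Novikov conjecture \cite{GHW}. We therefore have:

\begin{Proposition}\label{linear}
Let $E\to B$ be a bundle and let $\pi$ be a countable subgroup of $GL_n(\R)$. Then every map $E\to K_\pi$ sends $[E]$ to zero in rational homology.
\end{Proposition}

For example, a manifold that fibres over $S^2$ has no map of non-zero degree to a torus, or to a closed locally symmetric space of non-compact type.

\subsection{Affine manifolds}

\begin{Proposition}
A closed connected affine manifold with a parallel volume form is not the total space of a bundle over $B$.
\end{Proposition}

\begin{proof}
Let $E$ be such a manifold, of dimension $n$. Its holonomy group $\pi$ is a finitely generated group of volume preserving affine transformations, so it is a subgroup of $GL_{n+1}(\R)$.

As in \cite{GH}, the volume form of $\R^n$ defines a real cohomology class on the Borel construction of the action of $\pi$ on $\R^n$. This space is a model for $K_\pi$. The developing map defines a map from $E$ to it, which pulls this class back to the class of the volume form of $E$. So $[E]$ has non-zero image in $H_n(K_\pi;\R)$, and Proposition \ref{linear} applies.
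\end{proof}

\subsection{Symplectic manifolds}

\begin{Proposition}
Let $(E,\omega)$ be a closed connected symplectic manifold that admits a submersion onto $B$. Then $\omega$ has non-zero integral over some element of $\pi_2(E)$.
\end{Proposition}

\begin{proof}
The submersion is a bundle, by Ehresmann's theorem. Suppose that $\omega$ vanishes on $\pi_2(E)$, and put $\pi=\pi_1E$ and $2n=\dim E$. Then $[\omega]$ is pulled back from $H^2(K_\pi;\R)$.

Since $[\omega]^n\neq0$, some product $\alpha$ of $n$ classes in $H^2(K_\pi;\Q)$ is non-zero on $[E]$. Such products are homotopy invariant for every group \cite{HS}, \cite{Ma}. This contradicts Corollary \ref{inessential}.
\end{proof}

In particular, a compact symplectic realisation of a simply connected Poisson manifold of positive dimension is never symplectically aspherical. Here a symplectic realisation means a surjective Poisson submersion from a symplectic manifold.

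\section{Notation}

\begin{itemize}
\item $B$ -- closed simply connected manifold of positive dimension
\item $K_\pi$ -- aspherical complex with fundamental group $\pi$
\item $\cL$, $\sign_\alpha$ -- Hirzebruch class, higher signature
\item $L^h_*$, $L^*$, $\sigma^*$ -- surgery obstruction groups, symmetric $L$-groups, symmetric signature
\item $\lambda$, $\mu$ -- intersection and self-intersection invariants
\item $k=2d$, $m=4d$, $q=5d/2$ -- dimensions attached to an even integer $d\geq2$
\item $X$, $A$, $\Lambda$ -- the torus $T^{2q}$, its fundamental group, its integral group ring
\item $Y_\Q$ -- fibrewise rationalisation of $Y$ over $X$
\item $D_\pm$ -- closed hemispheres of $S^{d-1}$
\item $\delta(W)$ -- homology class of a map $(W,\partial W)\to(K,Y)$
\end{itemize}

\end{document}
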